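\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}

\title[Symmetry for composite plates]{A short proof of symmetry for composite plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it composite plate problem} consists in minimizing the first eigenvalue of $\Delta^2u=\Theta\rho u$ among densities $\rho$ with given bounds and given mass. Colasuonno and Vecchi proved that in a ball the optimal pair $(u,\rho)$ is unique, that $u$ is positive, radial and strictly decreasing, and that the lighter material fills an outer shell. We give an elementary proof of this theorem which treats Dirichlet and Navier boundary conditions together. Positivity, symmetry and strict monotonicity all follow from the explicit Green function of the ball and one application of the Cauchy--Schwarz inequality.
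\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How should a fixed amount of mass be spread over a vibrating body in order to make its fundamental tone as low as possible? For membranes this question was studied in depth by Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO}, who showed that the best distribution is radial in a ball, but need not inherit the symmetries of other domains. The corresponding problem for plates is the subject of the paper \cite{CV} by Colasuonno and Vecchi. The purpose of this note is to give a short proof of their main theorem.

Let $B$ be the open unit ball of $\R^n$, $n\ge2$. Fix constants $0\le h<H$ and a mass $M>0$ with $h|B|\le M\le H|B|$. The {\it admissible densities} form the set
$$
\mathrm P:=\Big\{\rho\in L^\infty(B)\,:\,h\le\rho\le H,\ \int_B\rho=M\Big\}.
$$
Let $\W$ be $H^2_0(B)$ (Dirichlet conditions, the clamped plate) or $H^2(B)\cap H^1_0(B)$ (Navier conditions, the hinged plate). The {\it composite plate problem} in $B$ reads
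\begin{equation}\label{CP}\tag{CP}
\Theta:=\inf_{\rho\in\mathrm P}\ \inf_{u\in\W\setminus\{0\}}\frac{\int_B(\Delta u)^2}{\int_B\rho\,u^2},
\end{equation}
where the quotient is $+\infty$ if its denominator vanishes.

\begin{definition}
We say that $(u,\rho)$ is an {\it optimal pair} if $u\in\W\setminus\{0\}$, $\rho\in\mathrm P$, and the quotient in \eqref{CP} equals $\Theta$.
\end{definition}

Let $r\in[0,1]$ be the number for which the shell $S:=\{r<|x|<1\}$ has measure $A:=(H|B|-M)/(H-h)$. Then
$$
\rho_*:=h\chi_S+H\chi_{B\setminus S}
$$
belongs to $\mathrm P$. The result to be proved is the following.

\begin{theorem}[Theorem 1.5 of \cite{CV}]\label{main}
For either choice of $\W$, an optimal pair $(u,\rho)$ exists, and it is unique up to multiplication of $u$ by a non-zero constant. After a choice of sign, $u$ is positive in $B$, radial, and strictly decreasing in $|x|$. Moreover, $\rho=\rho_*$ a.e.\ in $B$.
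\end{theorem}

In \cite{CV} the densities are also required to be non-zero a.e. This matters only when $h=0$, and we discuss that case in Remark \ref{h=0}.

Let us compare the available approaches. The proof in \cite{CV} first shows, through an auxiliary optimization problem, that $\rho$ is a step function of $u^2$. It then splits in two. For Navier conditions it adapts the moving plane argument of Troy \cite{Troy}; see also \cite{CV2}. For Dirichlet conditions it adapts the polarization argument of Ferrero, Gazzola and Weth \cite{FGW}. Both halves have to cope with the jump of $\rho$, and positivity needs a separate argument.

Symmetry in a ball had been considered earlier by Anedda, Cuccu and Porru \cite{ACP}, for densities ranging in a class of rearrangements. Rearrangement theory does offer a second route. Once $u$ is known to be positive, one can symmetrize $-\Delta u$, apply Talenti's comparison theorem \cite{Talenti}, and settle the case of equality by the theorem of Brothers and Ziemer \cite{BZ}. Recent uses of this scheme for related problems can be found in \cite{BL,Ley}. It rests on the isoperimetric inequality and on the rigidity of the P\'olya--Szeg\H o inequality.

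The proof below needs no moving planes, no symmetrization theorems, and no prior information on the form of $\rho$. We work with the load $f=\rho u$ and the solution operator $T$ of $\Delta^2$. If $g$ is obtained by rearranging $|f|$, the Cauchy--Schwarz inequality gives
$$
\int_B(g-f)\,T(g+f)\le0 .
$$
The choice $g=|f|$ yields $u>0$. Exchanging values of $f$ across the hyperplane that bisects two points $x,z\in B$ with $|x|<|z|$ yields $u(x)>u(z)$. This gives symmetry and strict monotonicity at once.

The exchange of values is the classical polarization \cite{BT,BS}, and the idea of combining it with Boggio's Green function is due to \cite{FGW}, the work closest to ours. For Dirichlet conditions, Lemma \ref{reflection} below could also be deduced from the reflection inequalities for the Green function in \cite{FGW,BGW}. The simplification here has two sources. We prove that lemma directly, by truncating Boggio's integral. We then apply it to the sum $g+f$, which removes the need for any pointwise comparison between a competitor and the polarization of $u$.

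Section \ref{prelim} recalls the Green function of the ball, and Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Preliminaries and known results}\label{prelim}

Functions on $B$ are always extended by zero to $\R^n$. With the norm $\|\Delta u\|_{L^2(B)}$, the space $\W$ is a Hilbert space, compactly embedded in $L^2(B)$; see \cite[Chapter 2]{GGS}. For $g\in L^2(B)$ we define $Tg\in\W$ by
$$
\int_B\Delta(Tg)\,\Delta\varphi=\int_Bg\,\varphi\quad\mbox{for every }\varphi\in\W.
$$
In particular,
\begin{equation}\label{sym}
\int_Bf\,Tg=\int_B\Delta(Tf)\,\Delta(Tg)=\int_Bg\,Tf\quad\mbox{for all }f,g\in L^2(B).
\end{equation}
For $m=1,2$, let $T_mg\in H^m_0(B)$ be the weak solution of $(-\Delta)^mw=g$. Then $T=T_2$ for Dirichlet conditions. For Navier conditions $T=T_1\circ T_1$, because $-\Delta$ is an isomorphism from $H^2(B)\cap H^1_0(B)$ onto $L^2(B)$.

We set $d(x):=\max\{1-|x|^2,0\}$.

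\begin{theorem}[Boggio's formula \cite{Boggio}, Lemma 2.27 of \cite{GGS}]\label{boggio}
For $m=1,2$ there is a constant $c_{m,n}>0$ such that $T_mg(x)=\int_BG_m(x,y)g(y)\,dy$, where
\begin{equation}\label{green}
G_m(x,y)=\int_0^{d(x)d(y)}k_s(x-y)\,ds,\qquad k_s(z):=\frac{c_{m,n}\,s^{m-1}}{(|z|^2+s)^{n/2}}.
\end{equation}
\end{theorem}

\begin{remark}
The substitution $s=|x-y|^2(v^2-1)$ turns \eqref{green} into the form given in \cite{GGS}. The formula is also easy to check by hand. Fix $y\in B$, choose $\Phi$ with $\Phi''(t)=t^{-n/2}$, and for $x\in B$ put $a=|x-y|^2$ and $b=a+d(x)d(y)$. Up to the constants $c_{m,n}$,
$$
G_1=-\Phi'(a)+\Phi'(b),\qquad G_2=\Phi(a)-\Phi(b)+d(x)d(y)\Phi'(b).
$$
As functions of $x$, the first terms are positive multiples of fundamental solutions of $-\Delta$ and $\Delta^2$. The remaining terms are harmonic, respectively biharmonic, in $B$, because $b=|y|^2\,\big|x-y/|y|^2\big|^2$ (with $b=1$ if $y=0$). Finally, \eqref{green} shows that $G_m$ vanishes to order $m$ on $\partial B$.
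\end{remark}

We use \eqref{green} to define $T_mg$ and $Tg$ at every point of $\R^n$ when $g$ is bounded. Since $G_m>0$ in $B\times B$,
\begin{equation}\label{pos}
g\ge0,\ g\not\equiv0\quad\Longrightarrow\quad T_mg>0\mbox{ and }Tg>0\mbox{ in }B.
\end{equation}
Here and below, $g\not\equiv0$ means that $g$ is not zero a.e.

From $k_s(z)\le c_{m,n}s^{m-3/2}|z|^{1-n}$ we get $G_m(x,y)\le C|x-y|^{1-n}$. Hence, by Young's inequality and by Vitali's convergence theorem respectively, $T_m$ and $T$ map
\begin{equation}\label{maps}
L^p(B)\to L^q(B)\ \mbox{ if }\ 0\le\tfrac1p-\tfrac1q<\tfrac1n,\qquad\mbox{and}\qquad L^\infty(B)\to C(\overline B).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with existence, which is a routine use of the direct method. Note that $0<\Theta<\infty$ and that, by definition,
\begin{equation}\label{poincare}
\Theta\int_B\rho\,v^2\le\int_B(\Delta v)^2\quad\mbox{for all }\rho\in\mathrm P,\ v\in\W.
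\end{equation}

\begin{lemma}\label{existence}
Optimal pairs exist. Each optimal pair $(u,\rho)$ satisfies $u=\Theta\,T(\rho u)$ and $u\in C(\overline B)$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(u_k,\rho_k)$ with $\|\Delta u_k\|_{L^2}=1$. Along a subsequence, $u_k\to u$ weakly in $\W$ and strongly in $L^2(B)$, and $\rho_k\to\rho\in\mathrm P$ weakly$^*$ in $L^\infty(B)$. Then $\|\Delta u\|_{L^2}\le1$ and $\int_B\rho u^2=1/\Theta$, so $(u,\rho)$ is optimal.

The identity $u=\Theta\,T(\rho u)$ is the Euler--Lagrange equation with respect to $u$. Starting from $u\in L^2(B)$ and lowering $1/p$ by $1/(2n)$ at each step, \eqref{maps} gives $u\in L^\infty(B)$ after $n$ steps, and then $u\in C(\overline B)$.
\end{proof}

The next lemma is the inequality announced in the introduction.

\begin{lemma}\label{comparison}
Let $(u,\rho)$ be an optimal pair and $\tau:B\to B$ a measure-preserving map. Put $f:=\rho u$ and $g:=|f|\circ\tau$. Then
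\begin{equation}\label{key}
\int_B(g-f)\,T(g+f)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The density $\sigma:=\rho\circ\tau$ belongs to $\mathrm P$, and $g=\sigma\,|u\circ\tau|$. By the Cauchy--Schwarz inequality, \eqref{poincare} and \eqref{sym},
$$
\Big(\int_Bg\,Tg\Big)^2\le\int_B\sigma\,(u\circ\tau)^2\int_B\sigma\,(Tg)^2\le\frac1\Theta\int_B\rho u^2\int_Bg\,Tg .
$$
Therefore $\int_Bg\,Tg\le\Theta^{-1}\int_B\rho u^2=\int_Bf\,Tf$. By \eqref{sym}, this is \eqref{key}.
\end{proof}

Now let $\Hs$ be an open half-space containing the origin, and let $\bar x$ be the mirror image of $x$ in $\partial\Hs$. Then
\begin{equation}\label{geom}
|x|<|\bar x|\quad\mbox{and}\quad|x-y|<|\bar x-y|\qquad\mbox{for all }x,y\in\Hs .
\end{equation}
We call a bounded measurable function $g\ge0$ that vanishes outside $B$ {\it polarized} if $g(y)\ge g(\bar y)$ for every $y\in\Hs$.

\begin{lemma}\label{reflection}
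If $g\not\equiv0$ is polarized, then $Tg(x)>Tg(\bar x)$ for every $x\in B\cap\Hs$.
\end{lemma}

\begin{proof}
We first prove the assertion for $T_m$. Fix $x\in B\cap\Hs$. For $s>0$, let $g_s$ be equal to $g$ on the set $\{y:d(\bar x)d(y)>s\}$ and to zero elsewhere. This set is empty or a ball centered at the origin, so $g_s$ is polarized. Since $k_s$ is radially decreasing, \eqref{geom} gives
$$
(k_s*g_s)(x)-(k_s*g_s)(\bar x)=\int_\Hs\big[k_s(x-y)-k_s(\bar x-y)\big]\big[g_s(y)-g_s(\bar y)\big]\,dy\ge0 .
$$
We also have $d(x)>d(\bar x)$. Thus, for $y\in B$ and $y\ne x$, the integral in \eqref{green} strictly decreases when its upper limit is lowered to $d(\bar x)d(y)$. By Fubini's theorem,
$$
T_mg(x)>\int_0^\infty(k_s*g_s)(x)\,ds\ge\int_0^\infty(k_s*g_s)(\bar x)\,ds=T_mg(\bar x).
$$
For $m=2$ this settles the Dirichlet case. For $m=1$ it shows that $T_1g\not\equiv0$ is again polarized, since $T_1g(x)=T_1g(\bar x)=0$ for $x\in\Hs\setminus B$. Applying it once more, to $T_1g$, settles the Navier case.
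\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{main}]
Let $(u,\rho)$ be any optimal pair, with $h\le\rho\le H$ at every point of $B$, and put $f:=\rho u$. By Lemma \ref{existence}, $f$ is bounded and $u=\Theta\,Tf$. In particular $f\not\equiv0$, and after changing the sign of $u$ if necessary, $f^+\not\equiv0$.
\smallskip

\underline{\it Step 1.} {\it $u>0$ in $B$.}

Taking the identity map for $\tau$ in \eqref{key}, we get $\int_Bf^-\,T(f^+)\le0$. By \eqref{pos}, $T(f^+)>0$ in $B$. Hence $f^-=0$ a.e., and $u=\Theta\,T(f^+)>0$ in $B$.
\smallskip

\underline{\it Step 2.} {\it If $x,z\in B$ and $|x|<|z|$, then $u(x)>u(z)$.}

The half-space $\Hs:=\{y:|y-x|<|y-z|\}$ contains $0$ and $x$, and $\bar x=z$. Let
$$
E:=\{y\in\Hs\,:\,f(y)<f(\bar y)\}.
$$
If $y\in E$, then $f(\bar y)>0$, so $\bar y\in B$, and $y\in B$ by \eqref{geom}. Let $\tau:B\to B$ exchange $y$ and $\bar y$ for each $y\in E$ and fix all other points. This map preserves measure. Put $g:=f\circ\tau$.

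For $y\in E$, the function $g+f$ takes the same value at $y$ and $\bar y$. For $y\in\Hs\setminus E$, it agrees with $2f$ at both points. Hence $g+f\not\equiv0$ is polarized, and by Lemma \ref{reflection} the function $w:=T(g+f)$ satisfies
\begin{equation}\label{w}
w(y)>w(\bar y)\quad\mbox{for every }y\in B\cap\Hs .
\end{equation}
On the other hand, \eqref{key} says that
$$
0\ge\int_B(g-f)\,w=\int_E\big[f(\bar y)-f(y)\big]\big[w(y)-w(\bar y)\big]\,dy .
$$
The last integrand is positive, so $|E|=0$. Thus $g=f$ a.e.\ and $w=2u/\Theta$, and \eqref{w} at $y=x$ is the claim.

Since $u$ is continuous, the claim also gives $u(x)\ge u(z)$ whenever $|x|=|z|$. So $u$ is radial and strictly decreasing in $|x|$.
\smallskip

\underline{\it Step 3.} {\it $\rho=\rho_*$ a.e.}

This is the usual bathtub argument, cf.\ \cite{CGIKO}. Let $t$ be the value of $u^2$ on $\{|x|=r\}$. In $S$ we have $u^2<t$ and $\rho_*=h\le\rho$, while for $|x|<r$ we have $u^2>t$ and $\rho_*=H\ge\rho$. Hence $(\rho_*-\rho)(u^2-t)\ge0$. As $\rho$ and $\rho_*$ have the same mass and $(u,\rho)$ is optimal,
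$$
\int_B(\rho_*-\rho)(u^2-t)=\int_B\rho_*u^2-\int_B\rho u^2\le0 .
$$
Since $u^2\ne t$ a.e., it follows that $\rho=\rho_*$ a.e.
\smallskip

\underline{\it Step 4.} {\it $u$ is unique up to a constant factor.}

By Step 3, any other optimal pair has the form $(\tilde u,\rho_*)$. The function $v:=u(0)\tilde u-\tilde u(0)u$ satisfies $v=\Theta\,T(\rho_*v)$, whence $\int_B(\Delta v)^2=\Theta\int_B\rho_*v^2$. If $v\not\equiv0$, then $(v,\rho_*)$ is an optimal pair with $v(0)=0$, contrary to Step 1. Hence $v\equiv0$, and $\tilde u$ is a multiple of $u$.
\end{proof}

\begin{remark}\label{h=0}
Let $\mathrm P':=\{\rho\in\mathrm P:\rho\ne0\mbox{ a.e.}\}$ be the class used in \cite{CV}. If $h>0$ or $M=H|B|$, then $\mathrm P'=\mathrm P$ and Theorem \ref{main} applies as it stands. Suppose instead that $h=0$ and $M<H|B|$. The densities $(1-\varepsilon)\rho_*+\varepsilon M/|B|$ lie in $\mathrm P'$ and converge uniformly to $\rho_*$ as $\varepsilon\to0^+$, so the infimum over $\mathrm P'$ is still $\Theta$. By Theorem \ref{main} it can be attained only at $\rho_*$, which vanishes on $S$ and so is not in $\mathrm P'$. In this case, therefore, an optimal pair exists only if the density is allowed to vanish. This is why we have worked with $\mathrm P$.
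\end{remark}

\end{document}
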